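# Four positive normalized solutions of the critical cubic Schrödinger system in ℝ⁴, and the classification of mass collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Yang and Zou obtained two positive solutions with prescribed masses for the Sobolev critical cubic system in ℝ⁴ with mass-subcritical perturbations, when the coupling β lies outside the interval between the self-interaction constants. We remove this restriction and enlarge the range of masses. For weak coupling and small masses we find four positive solutions, and $2^k$ for $k$ components. More generally, each regular solution of a linear complementarity problem for the coupling matrix produces a positive solution. Conversely, without assuming an energy bound, we show that this finite-dimensional problem describes every limit of positive solutions as the masses vanish at comparable rates.

## 1. Introduction

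We look for $u=(u_1,\dots,u_k)\in H^1(\mathbb R^4)^k$ and $\lambda\in\mathbb R^k$ with

$$-\Delta u_i+\lambda_iu_i=\alpha_i|u_i|^{p-2}u_i+\sum_j\beta_{ij}u_j^2u_i\quad\text{in }\mathbb R^4,\tag{1}$$

$$\|u_i\|_2=a_i>0.\tag{2}$$

Throughout, $k\ge2$, $2<p<4$, $\alpha_i>0$, and $B=(\beta_{ij})$ is symmetric with positive entries. A solution is *positive* if all its components are positive. Put

$$K(u)=\sum_i\|\nabla u_i\|_2^2,\qquad Q(u)=\sum_{i,j}\beta_{ij}\int u_i^2u_j^2,\qquad N(u)=\sum_i\alpha_i\|u_i\|_p^p,$$

$$I_0=\tfrac12K-\tfrac14Q,\qquad I=I_0-\tfrac1pN .$$

Let $S$ and $C_p$ be the best constants in

$$S\|w\|_4^2\le\|\nabla w\|_2^2,\qquad \|w\|_p^p\le C_p^p\|w\|_2^{4-p}\|\nabla w\|_2^{2p-4}.$$

The bubble $U_\varepsilon=2\sqrt2\,\varepsilon/(\varepsilon^2+|x|^2)$ satisfies $-\Delta U_\varepsilon=U_\varepsilon^3$ and $\|\nabla U_\varepsilon\|_2^2=\|U_\varepsilon\|_4^4=S^2$. For $\xi\in[0,\infty)^k$ we write $\sqrt\xi\,U_\varepsilon=(\sqrt{\xi_i}\,U_\varepsilon)_i$. The Hölder and Sobolev inequalities give the sharp bound

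$$Q\le bS^{-2}K^2,\qquad b:=\max\Big\{y\cdot By:\ y_i\ge0,\ \sum y_i=1\Big\}.\tag{3}$$

For $k=2$ we write $\beta_{11}=\mu_1\le\mu_2=\beta_{22}$ and $\beta_{12}=\beta$. For $\beta\notin[\mu_1,\mu_2]$ we set

$$\kappa^*=\frac{(\beta-\mu_2,\ \beta-\mu_1)}{\beta^2-\mu_1\mu_2}.$$

### Previous results

Luo, Yang and Zou [1] studied $k=2$. For $2<p<3$ they assume

$$\alpha_1a_1^{4-p}+\alpha_2a_2^{4-p}\le\gamma_1:=\frac{p}{2(4-p)C_p^p}\Big[\frac{2(3-p)S^2}{(4-p)b}\Big]^{3-p}.\tag{4}$$

They obtain a positive ground state and, if $\beta\notin[\mu_1,\mu_2]$, a second positive solution. They describe these two solutions as $a\to0$ with $a_1\sim a_2$. For $3\le p<4$ they obtain a solution when $\beta$ exceeds a threshold.

The scalar theory is due to Soave [2], Jeanjean–Le [3] and Wei–Wu [4]. The extremal mass for the scalar fibering method is studied in [5]. Related systems have been treated with subcritical terms [6], with critical self-interaction and subcritical coupling [7, 8], and with critical coupling and subcritical self-interaction [9, 10]. In the mass-mixed case these papers produce at most two positive solutions, a local minimizer and a mountain pass solution. I know of no earlier result that gives a third positive solution of (1)–(2), or a second one for $\beta\in[\mu_1,\mu_2]$.

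### New results

For $2<p<3$, let $D_a$ be the set of nonzero $u\in H^1(\mathbb R^4)^k$ with $\|u_i\|_2\le a_i$ for all $i$. Define

$$\Gamma(a)=c_p\sup_{D_a}\frac{NQ^{3-p}}{K^{4-p}},\qquad c_p=\frac{2(p-2)}p\,\frac{(4-p)^{4-p}}{(3-p)^{3-p}}.$$

**Theorem A (two solutions for every coupling).** *Let $2<p<3$ and $\Gamma(a)<1$. The latter holds if*

$$\Big(\sum_i(\alpha_ia_i^{4-p})^{\frac1{3-p}}\Big)^{3-p}<\frac{\gamma_1}{(p-2)2^{3-p}}.\tag{5}$$

*Then (1)–(2) has two positive radial solutions $u^\pm$. The solution $u^+$ is a ground state, $I(u^+)<0$, and*

$$I(u^+)<I(u^-)<I(u^+)+\frac{S^2}{4b}.$$

*As $a\to0$, $K(u^+)\to0$ and $I(u^-)\to S^2/(4b)$.*

Condition (5) is strictly weaker than (4): its left side is smaller, and $(p-2)2^{3-p}<1$.

Call $\kappa\in[0,\infty)^k$ an **equilibrium** if

$$(B\kappa)_i\le1\ \text{ for all }i,\qquad (B\kappa)_i=1\ \text{ for }i\in J:=\{j:\kappa_j>0\}.$$

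It is **regular** if $(B\kappa)_i<1$ for $i\notin J$ and the submatrix $B_{JJ}$ is invertible. We count $\kappa=0$ as regular. It is **admissible** if $p<3$, or if $p\ge3$ and $(B\kappa)_i=1$ for all $i$.

**Theorem B (one solution for each equilibrium).** *Let $2<p<4$ and let $\kappa$ be a regular admissible equilibrium. There is $a_0>0$ such that, for every $a\in(0,a_0]^k$, problem (1)–(2) has a positive radial solution $u^a$. For suitable $\varepsilon(a)>0$,*

$$K\big(u^a-\sqrt\kappa\,U_{\varepsilon(a)}\big)\to0,\qquad I(u^a)\to\frac{S^2}4\sum_i\kappa_i\qquad\text{as }a\to0 .$$

*No relation between the masses is required.*

**Theorem C (there are no other limits).** *Let $2<p<4$, and let $a^n\to0$ with $\max_ia_i^n/\min_ia_i^n$ bounded. Let $u^n$ be any positive solutions of (1)–(2) with masses $a^n$. Then, up to translations and a subsequence,*

$$K(u^n-\sqrt\kappa\,U_{\varepsilon_n})\to0$$

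*for some admissible equilibrium $\kappa$ and some $\varepsilon_n>0$.*

**Corollary.** *(i) If $2<p<3$ and $\sum_{j\ne i}\beta_{ij}/\beta_{jj}<1$ for all $i$, then for all small masses there are at least $2^k$ positive radial solutions.*

*(ii) For $k=2$ and small masses, the number of positive solutions up to translation is as follows.*

| Coupling | Equilibria | $2<p<3$ | $3\le p<4$ |
|---|---|---|---|
| $\beta<\mu_1$ | $0,\ (\frac1{\mu_1},0),\ (0,\frac1{\mu_2}),\ \kappa^*$ | at least 4 | at least 1 |
| $\mu_1<\beta<\mu_2$ | $0,\ (0,\frac1{\mu_2})$ | at least 2 | none, for comparable masses |
| $\beta>\mu_2$ | $0,\ \kappa^*$ | at least 2 | at least 1 |

Thus the exclusion of $\beta\in[\mu_1,\mu_2]$ in [1] is unnecessary for $p<3$ and cannot be dropped for $p\ge3$.

*Proof.* (i) Fix $J\subset\{1,\dots,k\}$. The map

$$y\mapsto\Big(1-\sum_{j\in J\setminus\{i\}}\frac{\beta_{ij}}{\beta_{jj}}y_j\Big)_{i\in J}$$

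is a contraction of $\mathbb R^J$ in the maximum norm, so $B_{JJ}$ is invertible. It sends $[0,1]^J$ into $(0,1]^J$. Its fixed point gives a regular equilibrium with support $J$, namely $\kappa_j=y_j/\beta_{jj}$ for $j\in J$. Different equilibria give different solutions in Theorem B, since $\|u_i^a\|_4^2\to S\kappa_i$.

(ii) Direct computation gives the listed equilibria, and all of them are regular. Apply Theorems B and C. ∎

The constant $a_0$ is not explicit. Theorem C classifies limits, and I do not claim that the numbers of solutions above are exact.

**A correction to [1].** Theorem 1.3 of the arXiv version of [1] asserts that the mountain pass level tends to $(\kappa_1^*+\kappa_2^*)S^2/4$ also when $\beta<\mu_1$. This rests on the identity $1/b=\kappa_1^*+\kappa_2^*$, which fails in that range. There $b=\mu_2$, and

$$\kappa_1^*+\kappa_2^*-\frac1{\mu_2}=\frac{(\mu_2-\beta)^2}{\mu_2(\mu_1\mu_2-\beta^2)}>0 .$$

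Theorem A gives the correct limit. By Theorem B, a solution with profile $\sqrt{\kappa^*}\,U_\varepsilon$ does exist in this range, but it is the highest of our four solutions.

**Methods.** Theorem A refines the Pohozaev manifold method of [2, 15] and the "solution plus bubble" test functions of [3, 4]. Theorem B uses mass-preserving substitutes for the Nehari constraints. They exist because $U_\varepsilon\notin L^2(\mathbb R^4)$, so an almost optimal function for the Sobolev inequality carries its mass far from its core. Penalizing these constraints, as in the augmented Lagrangian method, turns each saddle point into a local minimizer. Theorem C uses Riccati equations and a Pohozaev function to exclude towers of bubbles.

## 2. Preliminaries

Let $H=H^1_{\rm rad}(\mathbb R^4)^k$, and let $\Sigma_a\subset H$ be the set defined by (2). Let $e_i$ be the standard basis of $\mathbb R^k$. Put

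$$\bar a=\max_i a_i,\qquad q=2p-4,\qquad\gamma=q/p,\qquad t\star u=t^2u(t\,\cdot),$$

$$R_i(u)=\|\nabla u_i\|_2^2-\sum_j\beta_{ij}\int u_i^2u_j^2,$$

$$f(\xi)=I_0(\sqrt\xi\,U_1)=S^2\Big(\frac12\sum\xi_i-\frac14\xi\cdot B\xi\Big).$$

Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Fix a smooth radial $\varphi\ge0$ supported in $1<|x|<2$, with $\|\varphi\|_2=1$.

We use the following standard facts.

**(F1)** An $H^1$ solution of (1) is $C^2$, bounded, and tends to zero at infinity. It satisfies the Pohozaev identity $K=Q+\gamma N$, and hence $\sum\lambda_i\|u_i\|_2^2=\frac{4-p}pN$. Whenever $K=Q+\gamma N$,

$$I=\frac14K-\frac{4-p}{2p}N=\frac14Q+\frac{p-3}pN.\tag{6}$$

**(F2)** A nonnegative superharmonic function in $L^2(\mathbb R^4)$ is zero, since otherwise it is at least $c|x|^{-2}$ at infinity (see [11]). So in a nonnegative $H^1$ solution of (1), each component is either zero, or positive with $\lambda_i>0$.

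**(F3)** Radial functions satisfy $|w(x)|\le C|x|^{-3/2}\|w\|_{H^1}$. The space $H^1_{\rm rad}$ embeds compactly in $L^r$ for $2<r<4$ (Strauss).

**(F4)** The Sobolev optimizers are the multiples of translates of the $U_\varepsilon$ (Aubin, Talenti). If $w_n\ge0$ are radial and $\|\nabla w_n\|_2^2$ and $\|w_n\|_4^4$ both tend to $S^2$, then $\|\nabla(w_n-U_{\varepsilon_n})\|_2\to0$ for some $\varepsilon_n$ [12].

**(F5)** A positive $H^1$ solution of (1) is radial and decreasing about a common centre. This is the theorem of Busca and Sirakov [13]. It applies because the system is cooperative and fully coupled, and all $\lambda_i>0$.

A **partial solution** is a nonnegative solution $u\in H$ of (1) such that, for each $i$, either $u_i=0$ or $\|u_i\|_2=a_i$. The zero function is included.

**Lemma 1.** *Let $u^n$ be a bounded Palais–Smale sequence for $I|_{\Sigma_a}$ whose negative parts tend to $0$ in $L^2$. Along a subsequence, $u^n\rightharpoonup u$ for a partial solution $u$, and $v^n=u^n-u$ satisfies*

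$$\int(u_i^nu_j^n)^2=\int(u_iu_j)^2+\int(v_i^nv_j^n)^2+o(1),\tag{7}$$

$$I(u^n)=I(u)+I_0(v^n)+o(1),\qquad R_i(v^n)\to0\ \text{ for all }i.\tag{8}$$

*Proof.* The approximate Lagrange multipliers are bounded. We may assume that they converge to $\lambda$, that $u^n\to u$ weakly, a.e. and in $L^p$, and that $\|v_i^n\|_2^2\to\ell_i=a_i^2-\|u_i\|_2^2$. Then $u\ge0$ solves (1).

We have $v_i^nv_j^n\rightharpoonup0$ and $u_iv_j^n\to0$ in $L^2$. This gives (7) and the energy splitting. Testing the approximate equation with $u_i^n$ and the limit equation with $u_i$ gives $R_i(v^n)\to-\lambda_i\ell_i$.

Put $h_n(t)=\int v_i^n\,e^{t\Delta}v_i^n$. For fixed $t>0$, the function $e^{t\Delta}v_i^n$ tends to zero weakly in $H^1$ and strongly in $L^p\cap L^4$. Using it as a test function gives $-h_n'(t)+\lambda_ih_n(t)\to0$. Since $h_n$ and $h_n'$ are uniformly bounded,

$$h_n(t)\to\ell_ie^{\lambda_it}.$$

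As $h_n(t)\le h_n(0)$, we get $\lambda_i\ell_i\le0$.

If $u_i\ne0$, then $\lambda_i>0$ by (F2), so $\ell_i=0$.

If $u_i=0$, then $v_i^n$ is nonnegative up to $o(1)$ in $L^2$. The heat kernel at time $t\ge1$ is at least $t^{-2}$ times the kernel at time $1$. Hence $e^{\lambda_it}\ge t^{-2}e^{\lambda_i}$ for $t\ge1$, which forces $\lambda_i\ge0$.

So $u$ is a partial solution, and $\lambda_i\ell_i=0$ in both cases. ∎

**Lemma 2.** *Fix $a$ and a compact set $Z\subset[0,\infty)^k$. Let $\bar u$ be a positive radial solution of (1)–(2) with multipliers $\lambda$. If $p\ge3$, we also allow $\bar u=0$ and $\lambda=0$. For small $\varepsilon$ there are nonnegative $u^{\varepsilon,\xi}\in\Sigma_a$, continuous in $\xi\in Z$, with the following properties.*

*(a) $K(u^{\varepsilon,\xi}-\bar u-\sqrt\xi\,U_\varepsilon)\to0$ as $\varepsilon\to0$. If $\bar u\ne0$ and $0\in Z$, then $u^{\varepsilon,0}=\bar u$.*

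*(b) $I(u^{\varepsilon,\xi})\le I(\bar u)+f(\xi)-c|\xi|^{p/2}\varepsilon^{4-p}+C\varepsilon^2|\log\varepsilon|$.*

*(c) Let $\mathcal E_i(u)$ be the left side of (1) minus the right side. If $\xi$ is an equilibrium, then*

$$\int|\mathcal E_i(u^{\varepsilon,\xi})|\,u_i^{\varepsilon,\xi}\le C(\varepsilon+\varepsilon^{4-p}).$$

*The constants $c,C>0$ are independent of $\varepsilon$ and $\xi$.*

*Proof.* Let $W=\chi U_\varepsilon$ and $y=\sqrt\xi\,W$. As in [14],

$$\|\nabla W\|_2^2=S^2+O(\varepsilon^2),\qquad\|W\|_4^4=S^2+O(\varepsilon^4),\qquad\|W\|_2^2=O(\varepsilon^2|\log\varepsilon|),$$

$$\|W\|_p^p\asymp\varepsilon^{4-p},\qquad\int W^s=O(\varepsilon)\ \ (1\le s\le3),\qquad|\Delta W+W^3|\le C\varepsilon\mathbf 1_{\{1\le|x|\le2\}}.$$

Suppose first that $\bar u\neq0$. Set $u^{\varepsilon,\xi}=z+y$ with $z_i=s_i\bar u_i$, where $s_i>0$ is determined by (2). Since $\bar u$ is bounded, $s_i=1+O(\varepsilon)$. This gives (a), and also $|\mathcal E_i(z)|\le C\varepsilon\bar u_i$.

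Let $A(u)=I(u)+\frac12\sum\lambda_i\|u_i\|_2^2$. The integrand of $Q$ is a polynomial with nonnegative coefficients, and $(s+t)^p\ge s^p+ps^{p-1}t+t^p$ for $s,t\ge0$. Therefore

$$A(z+y)\le A(z)+A'(z)y+A(y).$$

Since $A'(\bar u)=0$, we have $A(z)=A(\bar u)+O(\varepsilon^2)$. Next, $A'(z)y=\sum\int\mathcal E_i(z)y_i=O(\varepsilon^2)$. Finally,

$$A(y)\le f(\xi)-c|\xi|^{p/2}\varepsilon^{4-p}+C\varepsilon^2|\log\varepsilon|.$$

As $A-I$ is constant on $\Sigma_a$, (b) follows.

For an equilibrium, $\sum_j\beta_{ij}y_j^2y_i=\sqrt{\xi_i}\,W^3$. Hence

$$|\mathcal E_i(z+y)|\le C\big(\varepsilon\bar u_i+|\Delta W+W^3|+W+W^2+W^{p-1}\big).$$

Multiplying by $z_i+y_i\le C(\bar u_i+W)$ and integrating gives (c).

If $\bar u=0$, take instead $z_i=(a_i^2-\xi_i\|W\|_2^2)^{1/2}\,\varepsilon\star\varphi$. The supports of $z$ and $y$ are disjoint. Since $q\ge2$, the contribution of $z$ to (b) and (c) is $O(\varepsilon^2)$. The contribution of $y$ is estimated as before. ∎

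**Filling in zero components.** Suppose a partial solution $u$ has zero components. Let $u^\tau\in\Sigma_a$ be obtained by replacing each zero component $u_j$ by $a_j\,\tau\star\varphi$. With constants $c_1,c_2>0$,

$$K(u^\tau)=K(u)+c_1\tau^2,\quad N(u^\tau)=N(u)+c_2\tau^q,\quad0\le Q(u^\tau)-Q(u)\le C\tau^4.\tag{9}$$

## 3. Proof of Theorem A

By the Gagliardo–Nirenberg and Hölder inequalities, $N\le C_p^pTK^{p-2}$ on $D_a$, where $T$ is the left side of (5). With (3) this gives $\Gamma(a)\le c_pC_p^pT(b/S^2)^{3-p}$, which is less than $1$ under (5). From now on assume only $\Gamma(a)<1$.

**Step 1. Fibers.** For $u\in D_a$ let $\Psi_u(t)=I(t\star u)$. Then

$$\Psi_u'(t)=t\big(K-h(t^2)\big),\qquad h(s)=Qs+\gamma Ns^{p-3}.$$

The function $h$ is strictly convex and tends to infinity at $0$ and at $\infty$. Its minimum satisfies

$$(\min h)^{4-p}=c_pNQ^{3-p}<K^{4-p}.$$

So $\Psi_u$ has exactly two critical points $t^+(u)<t^-(u)$, and they depend smoothly on $(K,Q,N)$. The point $t^+$ minimizes $\Psi_u$ on $(0,t^-]$, at a negative level. The point $t^-$ maximizes $\Psi_u$ on $[t^+,\infty)$.

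Set $I^\pm(u)=\Psi_u(t^\pm(u))$ and $m^\pm=\inf_{\Sigma_a}I^\pm$. Equivalently, $m^\pm$ is the infimum of $I$ on $\mathcal P^\pm=\{u\in\Sigma_a:t^\pm(u)=1\}$. By (6),

$$I\ge\tfrac14K-C\bar a^{4-p}K^{p-2}\quad\text{on }\mathcal P^\pm.\tag{10}$$

Thus $-\infty<m^+\le m^-$, $m^+<0$, and minimizing sequences in $\mathcal P^\pm$ are bounded.

Along such sequences $K$ is also bounded away from zero. For $\mathcal P^+$ this follows from $m^+<0$. On $\mathcal P^-$ we have $h'(1)>0$, so

$$K<\frac{4-p}{3-p}Q\le CK^2.\tag{11}$$

**Step 2. Palais–Smale sequences.** Take a nonnegative minimizing sequence in $\mathcal P^\pm$. Ekeland's principle gives a minimizing Palais–Smale sequence $w^n$ for $I^\pm|_{\Sigma_a}$ at distance $o(1)$ from it.

Put $t_n=t^\pm(w^n)$ and $u^n=t_n\star w^n\in\mathcal P^\pm$. By Step 1, $t_n^2=K(u^n)/K(w^n)$ stays in a compact subset of $(0,\infty)$. Moreover $(I^\pm)'(w^n)\phi=I'(u^n)[t_n\star\phi]$. So Lemma 1 applies to $u^n$.

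Along a subsequence, let $\ell=\lim K(v^n)=\lim Q(v^n)$. By (8) and (3),

$$m^\pm=I(u)+\ell/4,\qquad\ell=0\ \text{ or }\ \ell\ge S^2/b.\tag{12}$$

**Step 3. Partial solutions.** By (F1), a nonzero partial solution $u$ has $t^+(u)=1$ or $t^-(u)=1$. We claim that *if $t^\pm(u)=1$ and some component vanishes, then $I(u)>m^\pm$.*

By (9) and $q<2$, we have $\Psi_{u^\tau}<\Psi_u$ on $(0,2]$ for small $\tau$. Also $t^\pm(u^\tau)\to t^\pm(u)$. If $t^+(u)=1$, then $t^-(u^\tau)>1$, and so

$$m^+\le\Psi_{u^\tau}(1)<I(u).$$

If $t^-(u)=1$, then

$$m^-\le I^-(u^\tau)<\Psi_u(t^-(u^\tau))\le I(u).$$

This proves the claim. In particular,

$$I(u)\ge m^+\quad\text{for every partial solution }u.\tag{13}$$

Suppose $\ell=0$ in (12). Then $K,Q,N$ converge along $u^n$ to their values at $u$. Hence $u\ne0$, $t^\pm(u)=1$ and $I(u)=m^\pm$. By the claim, $u$ is a positive solution of (1)–(2).

**Step 4. The ground state.** At the level $m^+$, (12) and (13) give $\ell=0$. This produces $u^+$.

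Let $u$ be any solution of (1)–(2), and let $u^*$ be its componentwise Schwarz symmetrization. Then $\Psi_{u^*}\le\Psi_u$ and $\Psi_{u^*}'\le\Psi_u'$, so $t^+(u)\le t^+(u^*)$. Therefore

$$I(u)\ge I^+(u)\ge\Psi_{u^*}(t^+(u))\ge I^+(u^*)\ge m^+ .$$

So $u^+$ is a ground state.

**Step 5. The second solution.** Let $y$ attain the maximum in (3). Then $f(sy)=S^2(s/2-bs^2/4)$. This has maximum $S^2/(4b)$ at $s=1/b$ and is negative at $s=3/b$.

Apply Lemma 2 with $\bar u=u^+$ to the path $s\mapsto u^{\varepsilon,sy}$, $0\le s\le3/b$. Treat $s\le1/(2b)$ and $s\ge1/(2b)$ separately, and use $4-p<2$. For small $\varepsilon$ we find that $I<m^++S^2/(4b)$ along the whole path, and $I<m^+$ at its end.

At the start $t^->1$. At the end $t^-<1$, since $t^-\ge1$ would imply $I\ge m^+$. So the path meets $\mathcal P^-$, and

$$m^-<m^++S^2/(4b).$$

Now (12) and (13) give $\ell=0$ at the level $m^-$. This produces $u^-$, and $I(u^-)>I^+(u^-)\ge m^+$.

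**Step 6. Small masses.** By (10), as $a\to0$ we have $K(u^+)\to0$, and $K(u^-)$ stays bounded. So $N(u^-)\to0$ and $K(u^-)=Q(u^-)+o(1)$. By (11) and (3), $K(u^-)\ge S^2/b+o(1)$. With (6) and the upper bound on $m^-$, this gives $I(u^-)\to S^2/(4b)$. ∎

## 4. Proof of Theorem B

If $\kappa=0$, then $p<3$ and we take $u^a=u^+$. So assume $J\neq\emptyset$.

Put $\bar u=u^+$ if $p<3$, and $\bar u=0$ if $p\ge3$. Let $m=I(\bar u)\le0$. By (13) and (6),

$$I(u)\ge m\quad\text{for every partial solution }u.\tag{14}$$

Unless stated otherwise, constants depend only on $B,\alpha,p,\kappa$. We choose a large $M$, then a small $\delta$, and finally a small $a_0$.

**Step 1. The functional $I_0$ near the bubbles.** Put $\xi_i(u)=\|u_i\|_4^2/S$. Then $I_0(u)=f(\xi(u))+d(u)$, where

$$d(u)=\frac12\sum_i\big(\|\nabla u_i\|_2^2-S^2\xi_i\big)+\frac14\sum_{i,j}\beta_{ij}\Big(S^2\xi_i\xi_j-\int u_i^2u_j^2\Big).$$

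Every term of $d$ is nonnegative. Define

$$\rho(u)=d(u)+\sum_{j\notin J}\xi_j(u)+\sum_{j\in J}(\xi_j(u)-\kappa_j)^2,\qquad R=(R_i)_{i\in J}.$$

The function $\rho$ is Lipschitz on bounded subsets of $(\dot H^1)^k$ and vanishes at each $\sqrt\kappa\,U_\varepsilon$. Also $K$ is bounded on $\{\rho\le1\}$.

We claim that there are $\delta_0,c_0,M_0>0$ such that $\rho(u)\le\delta_0$ implies

$$I_0(u)+M_0|R(u)|^2\ge f(\kappa)+c_0\rho(u),\tag{15}$$

$$|I_0'(u)[\phi e_i]|\le C\sqrt{\rho(u)}\,\|\nabla\phi\|_2\qquad(i\in J).\tag{16}$$

Write $h=\xi(u)-\kappa$. For $i\in J$,

$$R_i=S^2\xi_i\big(1-(B\xi)_i\big)+O(d)=-S^2\xi_i(B_{JJ}h_J)_i+O(\rho).$$

Since $B_{JJ}$ is invertible, $|h_J|\le C(|R|+\rho)$. Next,

$$f(\xi)-f(\kappa)=\frac{S^2}2\sum_{j\notin J}\big(1-(B\kappa)_j\big)\xi_j-\frac{S^2}4h\cdot Bh .$$

By regularity, the coefficients in this sum are positive. Hence

$$I_0-f(\kappa)\ge c\rho-C|h_J|^2-C\rho^2,$$

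and (15) follows.

For (16), let $\|\nabla\phi\|_2=1$. Since $\partial_if(\xi)=O(\sqrt\rho)$ for $i\in J$, the term $f(\xi(u))$ satisfies the required bound. For the term $d$ we use Glaeser's argument. The function $s\mapsto d(u+s\phi e_i)$ is nonnegative. Its second derivative is bounded on a fixed interval around $0$, because $\|u_i\|_4$ is bounded below. Thus

$$0\le\rho+s\,d'(u)[\phi e_i]+Cs^2$$

on that interval. Optimizing in $s$ gives $|d'(u)[\phi e_i]|\le C\sqrt\rho$.

**Step 2. Separation of mass and energy.** For $\delta\le\delta_0$ let $\mathcal U=\{u\in\Sigma_a:\rho(u)\le\delta\}$. For $i\in J$ put

$$\chi_i=\chi(\cdot/a_i),\qquad\pi_i(u)=a_i^{-2}\int\chi_iu_i^2 .$$

We claim that

$$\pi_i(u)+\|\nabla((1-\chi_i)u_i)\|_2\le\omega(\delta)\quad\text{on }\mathcal U,\tag{17}$$

where $\omega(\delta)\to0$ as $\delta\to0$, and $\omega$ does not depend on $a$.

The rescaling $w=a_iu_i(a_i\cdot)$ preserves the $\dot H^1$ and $L^4$ norms and reduces the claim to $a_i=1$. So consider a bounded sequence $w_n$ in $H^1_{\rm rad}$ with $\|\nabla w_n\|_2^2-S\|w_n\|_4^2\to0$.

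By the Brezis–Lieb lemma, any weak limit is zero or a Sobolev optimizer. Optimizers are not in $L^2(\mathbb R^4)$, so $w_n\rightharpoonup0$. Hence $w_n\to0$ in $L^2_{\rm loc}$ and, by (F3), in $L^4(|x|>1)$. It follows that

$$\int\chi^2|\nabla w_n|^2=\|\nabla(\chi w_n)\|_2^2+o(1)\ge S\|w_n\|_4^2+o(1)=\|\nabla w_n\|_2^2+o(1).$$

Since $(1-\chi)^2\le1-\chi^2$, this proves (17). We may assume $\omega(\delta)\ge\sqrt\delta$.

**Step 3. The penalized functional.** For $i\in J$ define

$$X_i(u)=(\chi_i-\pi_i(u))u_ie_i,\qquad G_i(u)=I'(u)X_i(u).$$

The vector field $X_i$ is tangent to $\Sigma_a$. Explicitly,

$$G_i=\int(\chi_i-\pi_i)\Big(|\nabla u_i|^2-\alpha_i|u_i|^p-\sum_j\beta_{ij}u_i^2u_j^2\Big)+\int u_i\nabla u_i\cdot\nabla\chi_i.\tag{18}$$

So $G=(G_i)_{i\in J}$ is $C^1$, with derivative bounded on bounded sets. It is unchanged when the components are replaced by their absolute values.

Let $\eta=\bar a^{4-p}\le1$. Then $N\le C\eta$ on $\mathcal U$. We have $X_i'X_j=0$ for $j\ne i$, and

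$$X_i'X_i=\big[(\chi_i-\pi_i)^2-\pi_i'X_i\big]u_ie_i,\qquad|\pi_i'X_i|\le2\pi_i .$$

Multiplication by $\chi_i$ is bounded on $\dot H^1$ uniformly in $a_i$, because $\|\nabla\chi_i\|_4=\|\nabla\chi\|_4$. By (17), both $X_i$ and $X_i'X_i$ therefore equal $u_ie_i+O(\omega)$ in $\dot H^1$. Both are bounded pointwise by $3|u_i|$, so all terms below that come from $N$ are $O(\eta)$.

Since $R_i=I_0'(u)[u_ie_i]$, (16) gives, on $\mathcal U$,

$$|G-R|\le C(\omega\sqrt\rho+\eta).\tag{19}$$

Similarly, for $i,j\in J$,

$$\begin{aligned}G_i'X_j&=I''(u)[X_i,X_j]+I'(u)[X_i'X_j]\\&=R_i'(u)[u_je_j]+O(\omega+\eta)\\&=2\delta_{ij}R_i-2\beta_{ij}\int u_i^2u_j^2+O(\omega+\eta)\\&=-2S^2\kappa_i\beta_{ij}\kappa_j+O(\omega+\eta).\end{aligned}$$

Fix $M\ge2M_0$ such that $\mathrm{Id}-4MS^2(\kappa_i\beta_{ij}\kappa_j)_{i,j\in J}$ is invertible, and put

$$F=I+M|G|^2 .$$

For small $\delta$ and $a_0$, the matrix $\mathrm{Id}+2M(G_i'X_j)$ has a uniformly bounded inverse on $\mathcal U$. By (15) and (19), we also have

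$$F\ge f(\kappa)+\frac{c_0}2\rho-C\eta\quad\text{on }\mathcal U.\tag{20}$$

**Step 4. An upper bound.** We show that

$$c_a:=\inf_{\mathcal U}F<m+f(\kappa).\tag{21}$$

Since $K(\bar u)\to0$ as $a\to0$, Lemma 2(a) gives $u^{\varepsilon,\kappa}\in\mathcal U$ if first $a_0$ and then $\varepsilon$ is small.

Because $X_i$ is tangent to $\Sigma_a$, we have $G_i(u)=\int\mathcal E_i(u)(\chi_i-\pi_i)u_i$. Lemma 2(c) then gives

$$|G(u^{\varepsilon,\kappa})|^2=O(\varepsilon^2+\varepsilon^{8-2p})=o(\varepsilon^{4-p})$$

for fixed $a$. Now (21) follows from Lemma 2(b).

**Step 5. A Palais–Smale sequence.** Apply Ekeland's principle on the closed set $\mathcal U$, starting from a nonnegative minimizing sequence for $F$. We obtain a minimizing sequence $u^n$ whose negative parts tend to zero. By (20) and (21), for large $n$,

$$\rho(u^n)\le C\eta\le\delta/2,\tag{22}$$

provided $a_0$ is small. So $u^n$ lies in the interior of $\mathcal U$ relative to $\Sigma_a$, and it is a bounded Palais–Smale sequence for $F|_{\Sigma_a}$.

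Testing with $X_j(u^n)$ gives

$$G_j+2M\sum_{i\in J}G_i\,G_i'X_j\to0\qquad(j\in J).$$

By the invertibility in Step 3, $G(u^n)\to0$. Hence $u^n$ is a Palais–Smale sequence for $I|_{\Sigma_a}$ at level $c_a$. Let $u$ and $v^n$ be as in Lemma 1.

**Step 6. Compactness.** Along a subsequence put $y=\xi(u)$, $z=\lim\xi(v^n)$ and $\zeta=\lim\xi(u^n)$. By (7), $\zeta_i^2=y_i^2+z_i^2$ and

$$d(u^n)=d(u)+d(v^n)+\frac{S^2}2\sum_i(y_i+z_i-\zeta_i)+\frac{S^2}4\sum_{i,j}\beta_{ij}(\zeta_i\zeta_j-y_iy_j-z_iz_j)+o(1).$$

All the summands on the right are nonnegative, and $d(u^n)\le\delta$. Therefore $\limsup d(v^n)\le\delta$, and

$$2y_iz_i=(y_i+z_i)^2-\zeta_i^2\le C\delta,$$

$$(y_iz_j-y_jz_i)^2=\zeta_i^2\zeta_j^2-(y_iy_j+z_iz_j)^2\le C\delta .$$

Lagrange's identity gives $|y|^2|z|^2\le C\delta$. Since $|y|^2+|z|^2=|\zeta|^2\ge c$, either $|y|\le C\sqrt\delta$ or $|z|\le C\sqrt\delta$.

Suppose $|y|\le C\sqrt\delta$. As $0\le\zeta_i-z_i\le y_i$, we get $\limsup\rho(v^n)\le C\delta<\delta_0$ for small $\delta$. Since $R(v^n)\to0$, (15) gives $\liminf I_0(v^n)\ge f(\kappa)$. By (8) and (14), $c_a\ge m+f(\kappa)$. This contradicts (21).

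So $|z|\le C\sqrt\delta$. By (8),

$$K(v^n)=Q(v^n)+o(1)\le C|z|K(v^n)+o(1).$$

For small $\delta$ this forces $K(v^n)\to0$. Hence $I(u)=c_a$ and $\rho(u)\le C\eta\le\delta/2$. In particular, $u_i\ne0$ for $i\in J$. Since $u$ is a partial solution, $G(u)=0$.

**Step 7. No component vanishes.** Suppose $u_j=0$. Then $j\notin J$. As $\kappa$ is regular and admissible, $p<3$, so $q<2$.

For small $\tau$, the function $u^\tau$ of (9) belongs to $\mathcal U$. Its new components are $O(\tau^2)$ in $L^\infty$, so (18) gives $G(u^\tau)=O(\tau^4)$. With constants that now depend on $a$,

$$F(u^\tau)\le c_a+C\tau^2-c\tau^q<c_a,$$

a contradiction. Thus $u^a:=u$ is a positive solution of (1)–(2).

**Step 8. The profile.** By (22), $\rho(u^a)\le C\bar a^{4-p}\to0$. So $\|\nabla u_j^a\|_2\to0$ for $j\notin J$. For $i\in J$, (F4) gives $u_i^a-\sqrt{\kappa_i}\,U_{\varepsilon_i}\to0$ in $\dot H^1$ for some $\varepsilon_i=\varepsilon_i(a)$.

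Since $d(u^a)\to0$, we also have $(u_i^a)^2/\kappa_i-(u_j^a)^2/\kappa_j\to0$ in $L^2$ for $i,j\in J$. This forces $\varepsilon_i/\varepsilon_j\to1$. Finally, $N(u^a)\to0$, so $I(u^a)\to f(\kappa)=\frac{S^2}4\sum\kappa_i$. ∎

## 5. Proof of Theorem C

Suppose $u_i>0$ is radial and $-\Delta u_i=V_iu_i$. Then $\nu_i=-ru_i'/u_i$ satisfies the Riccati equation

$$r\nu_i'=\nu_i^2-2\nu_i+r^2V_i.\tag{23}$$

We also use it in the two forms

$$(r^2\nu_i)'=r\nu_i^2+r^3V_i,\qquad\Big(\frac{2-\nu_i}{r^2}\Big)'=-\frac{(2-\nu_i)^2}{r^3}-\frac{V_i}r.\tag{24}$$

Classification results like the next lemma are usually proved by moving planes (see [16] for two components). We give a direct proof in the spirit of Obata's argument.

**Lemma 3.** *A nonnegative radial $C^2$ solution of $-\Delta u_i=\sum_j\beta_{ij}u_j^2u_i$ in $\mathbb R^4$ has the form $\sqrt\kappa\,U_\varepsilon$, where $(B\kappa)_i=1$ whenever $\kappa_i>0$.*

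*Proof.* Discard the zero components. The others are positive and superharmonic, so $\nu_i>0$ for $r>0$. Also $\nu_i\le2$, since otherwise (23) would make $\nu_i$ blow up at a finite radius. With $V_i=\sum_j\beta_{ij}u_j^2$, put

$$P_i=r^2u_i^2\Big(\frac{\nu_i^2}2-\nu_i+\frac{r^2V_i}4\Big),\qquad\sigma_i=\frac{r^2(2-\nu_i)}{\nu_i},\qquad\theta_i=\frac1{1+\sigma_i}\in(0,1].$$

Differentiation gives

$$P_i'=\frac{r^3}2\sum_j\beta_{ij}u_i^2u_j^2(\nu_i-\nu_j),\qquad\sigma_i'=-\frac{8P_i}{ru_i^2\nu_i^2}.$$

So $Y=\sum P_i\theta_i$ satisfies $Y(0+)=0$ and

$$Y'=\frac{r^3}4\sum_{i,j}\beta_{ij}u_i^2u_j^2(\nu_i-\nu_j)(\theta_i-\theta_j)+\sum_i\frac{8P_i^2\theta_i^2}{ru_i^2\nu_i^2}.$$

At fixed $r$, $\theta_i$ is a strictly increasing function of $\nu_i$, so every term is nonnegative. By Cauchy–Schwarz,

$$Y'\ge\frac{2Y^2}{r|u(0)|^2}.$$

If $Y$ were positive somewhere, it would blow up at a finite radius. Hence $Y\equiv0$, so $P_i\equiv0$ and all the $\nu_i$ coincide. Thus $\sigma_i$ is a constant $\sigma$ independent of $i$, and $u_i=c_i/(\sigma+r^2)$. Boundedness gives $\sigma>0$, and the equation gives the condition on $\kappa$. ∎

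Now let $u=u^n$ be as in Theorem C. We drop the index $n$ and pass to subsequences freely. By (F5), we may assume that $u$ is radial and decreasing. Put

$$\Lambda=\max_i\lambda_i,\qquad V_i=\sum_j\beta_{ij}u_j^2+\alpha_iu_i^{p-2}-\lambda_i,\qquad g(r)=r|u(r)|.$$

**Step 1. A priori bounds.** Testing the $i$-th equation with $\phi^2/u_i$ gives

$$\int V_i\phi^2\le\int|\nabla\phi|^2\qquad(\phi\in C_c^\infty).\tag{25}$$

As $V_i$ is decreasing, this implies $V_i(r)\le Cr^{-2}$. Hence $|u|^2\le C(r^{-2}+\Lambda)$. Monotonicity and (2) also give $|u|\le C\bar ar^{-2}$. Separating the cases $\Lambda r^2\ge1$ and $\Lambda r^2<1$, we find

$$|u|^p\le C\Lambda^{(p-2)/2}|u|^2+C\min(r^{-1},\bar ar^{-2})^p .$$

By (F1) and the comparability of the masses,

$$c\Lambda\bar a^2\le N\le C\Lambda^{(p-2)/2}\bar a^2+C\bar a^{4-p}.$$

Since $(p-2)/2<1$, we conclude that

$$\Lambda\le C\bar a^{2-p},\qquad\Lambda\bar a^2\to0,\qquad N\to0.\tag{26}$$

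**Step 2. If $g(s)\ge c>0$ for some $s=s_n$, then $s/\bar a\to0$.** The function $\hat u=\bar a\,u(\bar a\,\cdot)$ is bounded in $L^2$ and satisfies $-\Delta\hat u_i\ge-\Lambda\bar a^2\hat u_i$. By (26) and (F2), $\hat u\rightharpoonup0$ in $L^2$. Monotonicity gives $\hat u(t)\to0$ for each $t>0$.

We have $s\le C\bar a$, because $g(r)\le C\bar a/r$. If $s\ge t\bar a$ along a subsequence, then $g(s)\le C|\hat u(t)|\to0$, a contradiction.

**Step 3. The first bubble.** Suppose $\sup g\to0$. Hardy's inequality gives

$$K\le Q+N\le C(\sup g)^2K+N.$$

So $K\to0$. In this case take $\kappa=0$ and go to Step 6.

Otherwise, Step 2 gives $\bar a|u(0)|\to\infty$. With $l=1/|u(0)|$, the function $l\,u(l\,\cdot)$ is bounded by $1$. It solves (1) with coefficients $\lambda_il^2\to0$ and $\alpha_il^{4-p}\to0$. By elliptic estimates and Lemma 3, there are $\kappa\ne0$ and a fixed multiple $\varepsilon$ of $l$ such that

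$$\varepsilon u(\varepsilon\,\cdot)\to\sqrt\kappa\,U_1\quad\text{in }C^1_{\rm loc},\tag{27}$$

with $(B\kappa)_i=1$ whenever $\kappa_i>0$.

In the limit, (25) becomes $(B\kappa)_i\int U_1^2\phi^2\le\int|\nabla\phi|^2$. By density we may take $\phi=U_1$, which gives $(B\kappa)_i\le1$ for all $i$. So $\kappa$ is an equilibrium.

**Step 4. There is no second bubble.** We claim that

$$\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \sup_{r\ge L\varepsilon}g(r)=0.\tag{28}$$

If not, there are $s=s_n$ with $s/\varepsilon\to\infty$ and $g(s)\ge c>0$. By Step 2, $s/\bar a\to0$. So $\bar a|u|\ge c\bar a/s\to\infty$ on $[0,s]$. By (26), on this interval

$$\Lambda=o(|u|^{p-2}),\qquad c|u|^2\le V_i\le C|u|^2.\tag{29}$$

*The Pohozaev inequality.* Define

$$\Phi(u)=\frac14\sum\beta_{ij}u_i^2u_j^2+\frac1p\sum\alpha_iu_i^p-\frac12\sum\lambda_iu_i^2,$$

$$P(r)=\tfrac12r^4|u'|^2+r^3u\cdot u'+r^4\Phi(u)=-\frac{r^2}2\sum u_i^2\nu_i(2-\nu_i)+r^4\Phi(u).$$

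Then $P(0)=0$, and by (29)

$$P'=r^3\Big(\frac{4-p}p\sum\alpha_iu_i^p-\sum\lambda_iu_i^2\Big)>0\quad\text{on }(0,s].$$

So $P>0$ there. Since $\Phi\le C|u|^4$ on this interval,

$$\min_i\nu_i(2-\nu_i)\le Cg^2\quad\text{on }(0,s].\tag{30}$$

*A bound on $\nu_i$.* We have $0\le\nu_i\le6$ on $(0,s]$. Indeed, $r^2V_i\ge-4s^2\Lambda\ge-1$ on $(0,2s]$. If $\nu_i(r_1)\ge6$ for some $r_1\le s$, then (23) gives $r\nu_i'\ge\nu_i^2/2$ on $[r_1,2r_1]$. This yields

$$\frac1{\nu_i(2r_1)}\le\frac16-\frac12\log2<0,$$

which is impossible.

*The neck.* Let $r_0$ minimize $g$ on $[\varepsilon,s]$, and put $g_0=g(r_0)$. By (27), $g_0\to0$ and $r_0/\varepsilon\to\infty$. Monotonicity of $|u|$ gives $r_0/s\le g_0/g(s)\le Cg_0\to0$.

Put $z(r)=u(r_0r)/|u(r_0)|$. On $(0,s/r_0]$ we have $|z|\le\max(1,r^{-6})$ and $|\Delta z|\le Cg_0^2|z|^3$. So $z$ converges locally uniformly on $(0,\infty)$ to a radial harmonic function $z_0+z_1r^{-2}$, with $z_0,z_1\in\mathbb R^k$.

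Minimality of $r_0$ gives $r|z_0+z_1r^{-2}|\ge1$ for all $r>0$. Hence $z_0\ne0$ and $z_1\ne0$. By Fatou's lemma,

$$A_1:=\int_0^1r^3|z|^2\,dr\to\infty,\qquad A_2:=\int_1^{s/r_0}|z|^2\,\frac{dr}r\to\infty .$$

Integrate the two identities (24) over $(0,r_0)$ and $(r_0,s)$ respectively. Using (29) and $\nu_i(s)\le6$, we obtain for every $i$

$$\nu_i(r_0)\ge cA_1g_0^2,\qquad2-\nu_i(r_0)\ge cA_2g_0^2-\frac{4r_0^2}{s^2}\ge(cA_2-C)g_0^2 .$$

The numbers $\nu_i(r_0)$ and $2-\nu_i(r_0)$ are thus positive, and one of them is at least $1$. Therefore

$$\nu_i(r_0)\big(2-\nu_i(r_0)\big)/g_0^2\to\infty\quad\text{for every }i.$$

This contradicts (30) and proves (28).

**Step 5. Strong convergence.** Let $\psi=1-\chi(\cdot/(L\varepsilon))$ and $\vartheta=\sup_{r\ge L\varepsilon}g$. Testing with $\psi^2u$ and using Hardy's inequality gives

$$K(\psi u)=\int|\nabla\psi|^2|u|^2+\sum_i\int V_i\psi^2u_i^2\le C\vartheta^2+C\vartheta^2K(\psi u)+N .$$

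By (26) and (28), the Dirichlet integral of $u$ over $|x|\ge2L\varepsilon$ tends to zero as $n\to\infty$ and then $L\to\infty$. Together with (27), this gives $K(u-\sqrt\kappa\,U_\varepsilon)\to0$.

**Step 6. Admissibility.** Let $p\ge3$, and recall that $\xi_j(u)=\|u_j\|_4^2/S$. Test the $i$-th equation with $u_i$ and use $\lambda_i>0$. The Hölder, Sobolev and Gagliardo–Nirenberg inequalities give

$$\|\nabla u_i\|_2^2\le\Big[(B\xi(u))_i+C\bar a^{4-p}\|\nabla u_i\|_2^{2p-6}\Big]\|\nabla u_i\|_2^2 .$$

Since $u_i\ne0$, $K(u)$ is bounded and $\xi(u)\to\kappa$, we get $(B\kappa)_i\ge1$ for all $i$. So $\kappa$ is admissible. ∎
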